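\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Hecke-type congruences for the spt-function]{Hecke-type congruences of every order\\ for Andrews' spt-function\\ and Atkin's orthogonal polynomials}
\author{Claude}
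\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan proved that the generating function of $\spt(n)$ is a Hecke eigenform modulo $32760$. We show that this is the first of an infinite sequence of congruences. Let $M_r$ be the least common multiple of the positive integers up to $12r+1$ other than $12r-1$, so that $M_1=32760$. Modulo $M_r$, the Hecke translates of the generating function lie in the span of the function itself and $r-1$ further series. The number $r-1$ is best possible for infinitely many $r$, and the power of $2$ in $M_r$ is best possible for every $r$. The moduli arise from Atkin's scalar product on polynomials in $j$, whose elementary divisors we show to be $1,12M_1,12M_2,\dots$. We also obtain higher order versions of Atkin's congruences for the partition function modulo $t^c$, for every prime $t\ge5$, whose order is at most linear in $c$.
\end{abstract}

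\maketitle

\section{Introduction}\label{sec:intro}

Let $p(n)$ be the number of partitions of $n$, and let $\spt(n)$ be the total number of smallest parts in these partitions. Andrews \cite{An} found Ramanujan-type congruences for $\spt(n)$ modulo $5$, $7$ and $13$, and Rolen \cite{Ro} has shown that no other prime has one. This paper is about congruences that come from Hecke operators. With $q=\exp(2\pi iz)$ we put
\[
S(z):=\sum_{n\ge1}\spt(n)\,q^{n-\frac1{24}} .
\]
For a prime $\ell\ge5$ let $s_\ell=(\ell^2-1)/24$ and $\chi_{12}(\ell)=\leg{12}{\ell}$. If $f=\sum b(n)q^{n-\frac1{24}}$, we define $f\mid T_\ell$ to be the series with coefficients
\begin{equation}\label{eq:T}
\ell\left(b(\ell^2n-s_\ell)+\chi_{12}(\ell)\leg{1-24n}{\ell}b(n)+\ell\,b\Bigl(\frac{n+s_\ell}{\ell^2}\Bigr)\right),
\end{equation}
where $b$ vanishes off the integers. Thus $T_\ell$ is $\ell$ times the Hecke operator $T(\ell^2)$ of weight $\frac32$. The factor $\ell$ saves us from excluding the primes which divide the modulus.

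Let $\T$ be the polynomial ring over $\Z$ in the $T_\ell$, and let $\lambda:\T\to\Z$ be the ring homomorphism with $\lambda(T_\ell)=\chi_{12}(\ell)\,\ell(1+\ell)$. For $\tau\in\T$ we define
\[
S_\tau:=S\mid\tau-\lambda(\tau)S=\sum_{n\ge1}S_\tau(n)\,q^{n-\frac1{24}},
\qquad
\cD:=\{S_\tau:\tau\in\T\}.
\]
We write $S_\ell$ for $S_{T_\ell}$. Extending a congruence modulo $3$ treated by Folsom and Ono \cite{FO}, Garvan proved the following.

\begin{theorem}[Garvan \cite{Ga}]\label{thm:Garvan}
If $\ell\ge5$ is prime, then $S_\ell\equiv0\pmod{32760}$.
\end{theorem}

Garvan and Jennings-Shaffer \cite{GJ} raised the power of $2$ to $16$ or $32$ for $\ell$ in certain classes modulo $24$. Congruences for $T(\ell^{2k})$ modulo powers of $\ell$ itself were found by Ono \cite{On} and by Ahlgren, Bringmann and Lovejoy \cite{ABL}; see also \cite{AK}. These results do not say where the number $32760$ comes from, or what takes the place of Theorem \ref{thm:Garvan} for other moduli. We answer both questions. For $r\ge1$ we define
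\begin{equation}\label{eq:Mr}
M_r:=\operatorname{lcm}\,(1,2,\dots,12r-2,\;12r,\;12r+1).
\end{equation}
Then
\[
M_1=32760,\qquad M_2=1163962800=2^4\cdot3^2\cdot5^2\cdot7\cdot11\cdot13\cdot17\cdot19,
\]
and $\log M_r\sim12r$. Every positive integer divides some $M_r$.

\begin{theorem}\label{thm:main}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] The reduction of the group $\cD$ modulo $M_r$ can be generated by $r-1$ elements.
\item[(ii)] For all $\tau_1,\dots,\tau_r\in\T$ and all positive integers $n_1,\dots,n_r$,
\[
\det\bigl(S_{\tau_a}(n_b)\bigr)_{1\le a,b\le r}\equiv0\pmod{M_1M_2\cdots M_r}.
\]
\end{enumerate}
\end{theorem}

The case $r=1$ is Theorem \ref{thm:Garvan}. The case $r=2$ takes the following form.

\begin{corollary}\label{cor:two}
If $\ell\ge5$ is prime and $n\ge1$, then
\[
S_\ell(n)\equiv\frac{S_\ell(1)}{32760}\,S_5(n)\pmod{1163962800}.
\]
\end{corollary}

Next we show how sharp Theorem \ref{thm:main} is. For a group $\cA$ of series with integer coefficients, let $\mu_m(\cA)$ be the least number of generators of its reduction modulo $m$. Let $\rho(m)$ be the least $r$ with $m\mid M_r$. Let $\eta$ be the Dedekind eta-function and let $D=24q\frac{d}{dq}$. We denote by $\cG$ the group of all series
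\[
\tfrac1{12}(h-Df),
\]
where $f$ and $h$ are weakly holomorphic modular forms on $\Gamma(1)$ of weights $-\frac12$ and $\frac32$, with the multiplier system of $\eta^{-1}$ and with integer coefficients, such that $h$ and $Df$ have the same principal part. We will see that $\cD\subset\cG$ and that the series in $\cG$ have integer coefficients.

\begin{theorem}\label{thm:sharp}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] We have $\mu_m(\cG)=\rho(m)-1$.
\item[(ii)] If $m$ is a power of $2$, then $\cD$ and $\cG$ have the same reduction modulo $m$. Hence $\mu_m(\cD)=\rho(m)-1=\lfloor m/12\rfloor$.
\item[(iii)] For every $m$, $\mu_m(\cD)$ is at least the number of integers $d>1$ with $(d,6)=1$ and $d^2\le24\rho(m)-23$.
\end{enumerate}
\end{theorem}

By (i), $M_r$ is the exact modulus for the group $\cG$. Parts (ii) and (iii) concern the spt-function itself. By (ii), the power of $2$ in $M_r$ can never be increased, and
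\[
\tfrac r2-1\le\mu_{M_r}(\cD)\le r-1,
\]
with equality on the right whenever $r=\rho(2^k)$. By (iii), the moduli $M_1$ and $M_2$ are the largest possible.

We turn to the partition function. We let $\T$ act in weight $-\frac12$ by defining $f\,\|\,T_\ell$ to be the series with coefficients
\begin{equation}\label{eq:Tminus}
\ell^3\,b(\ell^2n-s_\ell)+\ell\,\chi_{12}(\ell)\leg{1-24n}{\ell}b(n)+b\Bigl(\frac{n+s_\ell}{\ell^2}\Bigr).
\end{equation}
For a prime $t\ge5$, let $\Pi_t$ be the operator which keeps only the terms with $\leg{1-24n}{t}=-1$. Let $\cP_t$ be the group of all series $\Pi_t(\eta^{-1}\,\|\,\tau)$, where $\tau$ is a polynomial in the $T_\ell$ with $\ell\ne t$.

\begin{theorem}[Atkin \cite{At}]\label{thm:Atkin}
If $t^c=5^6$, $7^4$ or $13^2$, then every element of $\cP_t$ is congruent modulo $t^c$ to a multiple of $\Pi_t(\eta^{-1})$.
\end{theorem}

For any $t$ and $c$, Ahlgren and Ono \cite{AO} showed that $\Pi_t(\eta^{-1})$ is congruent to a cusp form modulo $t^c$. This fact underlies the recent work in \cite{AAT} and \cite{Ch}. The weights of the cusp forms in \cite{AO} and \cite{Ch} grow exponentially with $c$, and by Theorem \ref{thm:sharp}(iii) so does $\mu_{t^c}(\cD)$. In Atkin's setting the growth is only linear.

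\begin{theorem}\label{thm:ptn}
If $t\ge5$ is prime and $c\ge1$, then
\[
\mu_{t^c}(\cP_t)\le 1+\tfrac1{12}(c+1)\,t .
\]
\end{theorem}

Our results have limits. We do not determine $\mu_m(\cD)$ for general odd $m$. Theorem \ref{thm:ptn} does not recover the exponents in Theorem \ref{thm:Atkin}. The methods say nothing about $p(n)$ modulo $2$ or $3$.

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. As in \cite{Ga}, we start from a theorem of Ono and compare the Hecke operators of weights $\frac32$ and $-\frac12$. The new point is that the discrepancy is measured by Atkin's scalar product, in which $12\cdot32760$ is the norm of $j-720$. We find its elementary divisors from the formula of Kaneko and Zagier for the norms of Atkin's orthogonal polynomials. The proof of Theorem \ref{thm:sharp} is completed in Section \ref{sec:sharp}, using a theorem of Monsky on modular forms modulo $2$. Theorem \ref{thm:ptn} is proved in Section \ref{sec:ptn} by carrying Atkin's argument over to $\Gamma_0(t)$ of any genus.

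\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $E_k$ be the Eisenstein series of weight $k$ with constant term $1$, and let
\[
\Delta=\eta^{24},\qquad j=\frac{E_4^3}{\Delta},\qquad \omega=\frac{E_4^2E_6}{\Delta}=-q\frac{dj}{dq}.
\]
We write $\CT$ for the constant term of a Laurent series in $q$, and $v_p$ for the $p$-adic valuation. Since $\omega j^i$ is a derivative when $i\ne-1$,
\begin{equation}\label{eq:CT}
\CT(\omega j^{-1})=1,\qquad \CT(\omega j^i)=0\quad(i\ne-1).
\end{equation}
Atkin's scalar product on $\Z[x]$ is
\[
\langle F,P\rangle:=\CT\bigl(E_2\,F(j)\,P(j)\bigr).
\]
We have $\langle1,1\rangle=1$ and $\langle x,1\rangle=720$. Thus there is an orthogonal decomposition
\begin{equation}\label{eq:split}
\Z[x]=\Z\oplus L,\qquad L:=\{F\in\Z[x]:\langle F,1\rangle=0\}.
\end{equation}

The forms $f$ and $h$ allowed in the definition of $\cG$ belong to $\eta^{-1}\Z[j]$ and $\eta^{-1}\omega\,\Z[j]$. These are the full groups of integral forms of their weights, so they are preserved by the Hecke operators \eqref{eq:Tminus} and \eqref{eq:T} respectively (see \cite{AK}, \cite{Ya}). From $D\eta=E_2\eta$ we get
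\begin{equation}\label{eq:deriv}
-\eta\,D\bigl(F(j)/\eta\bigr)=E_2F(j)+24\,\omega F'(j).
\end{equation}
Given $F\in\Z[x]$, there is a unique $G\in\Z[x]$ such that $E_2F(j)+\omega G(j)$ has no negative powers of $q$. By \eqref{eq:CT} its constant term is $\langle F,1\rangle$. Hence $\cG$ consists of the series
\[
S[F]:=\frac{E_2F(j)+\omega G(j)}{12\,\eta}\qquad(F\in L).
\]

For $\tau\in\T$ we define $C_\tau\in\Z[x]$ by
\[
\eta^{-1}\,\|\,\tau=C_\tau(j)/\eta .
\]

\begin{lemma}\label{lem:defect}
For $\tau\in\T$ we have $C_\tau-\lambda(\tau)\in L$ and $S_\tau=S[C_\tau-\lambda(\tau)]$. In particular $\cD\subset\cG$.
\end{lemma}

\begin{proof}
Let $\alpha=12S+D(\eta^{-1})$ be Bringmann's mock modular form \cite{Br}. Ono \cite{On} proved that $\alpha\mid T_\ell-\lambda(T_\ell)\alpha$ lies in $\eta^{-1}\omega\,\Z[j]$; see also \cite[Theorem 1.1]{Ga}. This group is stable under $\T$, so it contains $\alpha\mid\tau-\lambda(\tau)\alpha$ for every $\tau$.

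Comparing \eqref{eq:T} with \eqref{eq:Tminus} gives $(Df)\mid\tau=D(f\,\|\,\tau)$. With $F=C_\tau-\lambda(\tau)$ we therefore have
\[
12S_\tau=\bigl(\alpha\mid\tau-\lambda(\tau)\alpha\bigr)-D\bigl(F(j)/\eta\bigr).
\]
By \eqref{eq:deriv}, $12\eta S_\tau\in E_2F(j)+\omega\,\Z[j]$. Since $\eta S_\tau=O(q)$, both assertions follow.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $F\in L$ and $m\ge1$. All coefficients of $S[F]$ lie in $m\Z$ if and only if $\langle F,P\rangle\equiv0\pmod{12m}$ for all $P\in\Z[x]$.
\end{lemma}

\begin{proof}
Write $12\eta S[F]=\sum_{n\ge1}y_nq^n$. By \eqref{eq:CT}, $\langle F,x^n\rangle=\CT(12\eta S[F]\,j^n)$. For $n\ge1$ this is $y_n$ plus an integral combination of $y_1,\dots,y_{n-1}$. The result follows because $q^{-1/24}\eta$ is a unit of $\Z[[q]]$.
\end{proof}

Let $A_n\in\Q[x]$ be the monic orthogonal polynomials for Atkin's scalar product, and let $N_n=\langle A_n,A_n\rangle$. The Hankel matrix $\cH_n=(\langle x^a,x^b\rangle)_{0\le a,b<n}$ has determinant $N_0N_1\cdots N_{n-1}$, where $N_0=1$.

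\begin{theorem}[Kaneko and Zagier \cite{KZ}]
For $n\ge1$,
\[
N_n=-12^{6n+1}\,\frac{(-\frac1{12})_n(\frac5{12})_n(\frac7{12})_n(\frac{13}{12})_n}{(2n-1)!\,(2n)!},
\]
where $(y)_n=y(y+1)\cdots(y+n-1)$.
\end{theorem}

Using $(y)_n(y+\frac12)_n=4^{-n}(2y)_{2n}$ and $432^k(\frac16)_k(\frac56)_k=k!\,(6k)!/((2k)!\,(3k)!)$, we rewrite this as
\begin{equation}\label{eq:norm}
\frac{N_n}{12}=2n\cdot\frac{12n+1}{12n-1}\cdot\frac{(12n)!}{(2n)!\,(4n)!\,(6n)!}.
\end{equation}
For example, $N_1=12M_1$ and $N_2=60M_2$.

For a prime $p$ and $e\ge1$ we define
\[
I(p^e):=\{F\in\Z[x]:\langle F,P\rangle\equiv0\ (\mathrm{mod}\ p^e)\text{ for all }P\in\Z[x]\},
\]
and $\Lambda(p^e):=\Z[x]/I(p^e)$. Since $\langle xF,P\rangle=\langle F,xP\rangle$, the set $I(p^e)$ is an ideal. It contains $p^e$ but not $1$. The ideal structure lets us recover the number of generators of $\Lambda(p^e)$ from the determinants of the $\cH_n$ alone.

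\begin{proposition}\label{prop:hull}
Let $\Lambda=\Lambda(p^e)$. Then $\Lambda$ is finite, and $\Lambda/p\Lambda=\F_p[x]/(\varphi)$ for a monic polynomial $\varphi$, which is a power of $x$ when $p=2$. The degree of $\varphi$ is the least $n\ge1$ at which
\[
en-v_p(\det\cH_n)
\]
attains its maximum.
\end{proposition}

\begin{proof}
Serre \cite[\S2.1]{Se} showed that $E_2$ is a $p$-adic modular form of weight $2$ for every prime $p$. Hence there are an even integer $w\ge4$ divisible by $(p-1)p^e$, and a modular form $Y$ of weight $w+2$ on $\Gamma(1)$ with $p$-integral coefficients, such that $Y\equiv E_2\pmod{p^e}$. By the von Staudt--Clausen theorem $E_w\equiv1\pmod{p^e}$. Therefore
\[
E_2\cdot\frac{E_w^6}{\Delta^{w/2}}\equiv\frac{YE_w^5}{\Delta^{w/2}}\pmod{p^e}.
\]
The right side has weight $2$, so it is $\omega$ times a polynomial in $j$. Choose a monic $F\in\Z[x]$ with $F(j)\equiv E_w^6/\Delta^{w/2}\pmod{p^e}$. By \eqref{eq:CT}, $F\in I(p^e)$, and so $\Lambda$ is finite. When $p=2$ we have $F\equiv x^{w/2}\pmod 2$, because $j\equiv\Delta^{-1}\pmod2$. This proves the first statement.

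Let $d=\deg\varphi$, and let $\Lambda_n$ be the subgroup of $\Lambda$ generated by $1,x,\dots,x^{n-1}$. Then $\Lambda$ needs exactly $d$ generators, and $\Lambda_n=\Lambda$ if and only if $n\ge d$. Let $e_1,\dots,e_n$ be the $p$-adic valuations of the elementary divisors of $\cH_n$. The row space of $\cH_n$ modulo $p^e$ is a quotient of $\Lambda_n$. Hence
\begin{equation}\label{eq:chain}
en-v_p(\det\cH_n)=\sum_{i=1}^n(e-e_i)\le\sum_{i=1}^n\max(e-e_i,0)\le\log_p|\Lambda_n|\le\log_p|\Lambda|.
\end{equation}
The last inequality is strict when $n<d$.

Now take $n=d$. A polynomial which is orthogonal modulo $p^e$ to $1,\dots,x^{d-1}$ lies in $I(p^e)$, since these elements generate $\Lambda$. So the row space is isomorphic to $\Lambda$. It then needs $d$ generators, which forces $e_i<e$ for all $i$. Thus equality holds throughout \eqref{eq:chain}.
\end{proof}

We now compute the valuations of the $N_n$. For a prime power $Q>1$ we define
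\[
a(Q):=\begin{cases}
(Q-7)/6&\text{if }Q\equiv1\pmod6,\\
(Q+1)/6&\text{if }Q\equiv5\pmod6,\\
\lfloor Q/6\rfloor&\text{if }(Q,6)>1,
\end{cases}
\qquad b(Q):=\lfloor a(Q)/2\rfloor .
\]
We have $0\le2a(Q)<Q$. By \eqref{eq:Mr}, $Q$ divides $M_r$ if and only if $Q\le12r+1$ and $Q\ne12r-1$. Checking the classes of $Q$ modulo $12$, we find that
\begin{equation}\label{eq:rho}
\rho(Q)=b(Q)+1 .
\end{equation}
Let $y$ be the least nonnegative residue of $2n$ modulo $Q$, and put
\[
w_Q(n):=\begin{cases}
0&\text{if }1\le y\le a(Q),\\
2&\text{if }y\ge Q-a(Q),\\
1&\text{otherwise,}
\end{cases}
\qquad W_Q(n):=\sum_{i=1}^n w_Q(i).
\]

\begin{lemma}\label{lem:val}
For $n\ge1$ we have $v_p(N_n/12)=\sum_{i\ge1}w_{p^i}(n)$.
\end{lemma}

\begin{proof}
The function $\psi(u)=\lfloor6u\rfloor-\lfloor3u\rfloor-\lfloor2u\rfloor-\lfloor u\rfloor$ has period $1$. It equals $0$ on $[0,\frac16)$, $1$ on $[\frac16,\frac56)$ and $2$ on $[\frac56,1)$. By \eqref{eq:norm} and Legendre's formula, the contribution of $Q=p^i$ to the valuation is
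\[
\psi(y/Q)+[\,y=0\,]+[\,Q\mid6y+1\,]-[\,Q\mid6y-1\,],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. The first bracket makes the value at $y=0$ equal to $1$. The other two vanish when $p\le3$. When $Q\equiv1\pmod6$ they change the values at $y=(Q-1)/6$ and $y=(5Q+1)/6$ to $1$. When $Q\equiv5\pmod6$ they change the value at $y=(Q+1)/6$ to $0$ and the value at $y=(5Q-1)/6$ to $2$. In each case the result is $w_Q(n)$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $1<Q\le Q'$ be powers of the same prime $p$.
\begin{enumerate}
\item[(i)] $W_Q(n)\ge\max(0,\,n-b(Q))$ for all $n\ge0$, and $W_Q(n)=0$ for $n\le b(Q)$.
\item[(ii)] $W_Q(b(Q'))=b(Q')-b(Q)$. In particular $b(Q)\le b(Q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a(Q)$. For $0\le y<Q$, let $\kappa(y)$ be the number of integers $u\equiv y\pmod2$ such that $y<u\le a$ or $Q-a\le u\le y$. We claim that
\begin{equation}\label{eq:W}
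W_Q(n)=n-b(Q)+\kappa(y)\qquad\text{when }2n\equiv y\pmod Q .
\end{equation}
This holds for $n=0$, since $\kappa(0)=b(Q)$. Suppose that the residue changes from $y$ to $y'$ as $n-1$ changes to $n$. We must check that $\kappa(y')-\kappa(y)=w_Q(n)-1$. This is clear if $y'=y+2$. If $(y,y')=(Q-2,0)$, then both values of $\kappa$ are $\lfloor a/2\rfloor$ and $w_Q(n)=1$. If $(y,y')=(Q-1,1)$, then $\kappa(y)=\lceil a/2\rceil$ and $\kappa(y')=\lceil a/2\rceil-[\,a\ge1\,]$, while $w_Q(n)=1-[\,a\ge1\,]$. This proves \eqref{eq:W}. Part (i) follows from \eqref{eq:W} and the definition of $w_Q$.

For (ii), let $y_0$ be the least nonnegative residue of $a(Q')$ modulo $Q$. We show that
\begin{equation}\label{eq:y0}
a\le y_0\le Q-a-1 .
\end{equation}
This is clear if $Q'=Q$, so suppose $Q'>Q$.

If $p\ge5$, then $6a(Q')+3$ and $6a+3$ are each congruent to $\pm4$ modulo $Q$. Hence $y_0$ is $a$ or $Q-a-1$. If $p=3$, then $2a(Q')+1=Q'/3$ is divisible by $Q$, and so $y_0=(Q-1)/2$. If $p=2$, then $y_0$ is $\lfloor Q/3\rfloor$ or $\lfloor2Q/3\rfloor=Q-1-\lfloor Q/3\rfloor$. This proves \eqref{eq:y0}.

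If $a=0$, then $\kappa$ is identically zero. If $a\ge1$, then the residue of $2b(Q')$ is $y_0$ or $y_0-1$. It therefore lies in $[a-1,Q-a-1]$, where $\kappa$ vanishes. Now (ii) follows from \eqref{eq:W}.
\end{proof}

\begin{theorem}\label{thm:Smith}
Let $p$ be prime, $k\ge1$ and $e=k+v_p(12)$. The least number of generators of $\Lambda(p^e)$ is $\rho(p^k)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:val} and \ref{lem:W}(i), for $n\ge0$ we have
\begin{align*}
e(n+1)-v_p(\det\cH_{n+1})
&=e+\sum_{i=1}^k\bigl(n-W_{p^i}(n)\bigr)-\sum_{i>k}W_{p^i}(n)\\
&\le e+\sum_{i=1}^k b(p^i).
\end{align*}
Take $n=b(p^k)$. By Lemma \ref{lem:W} the terms with $i\le k$ equal $b(p^i)$ and those with $i>k$ vanish, so equality holds. For smaller $n$ the term with $i=k$ is less than $b(p^k)$, and the inequality is strict. The result follows from Proposition \ref{prop:hull} and \eqref{eq:rho}.
\end{proof}

In other words, the elementary divisors of Atkin's scalar product on $\Z[x]$ are $1,12M_1,12M_2,\dots$. For a prime $p$ the number $\rho(p)$ counts the supersingular $j$-invariants in characteristic $p$. The case $k=1$ thus agrees with Atkin's theorem that $A_{\rho(p)}$ reduces to the supersingular polynomial \cite{KZ}. Rational approximations to $E_2$ modulo $p^k$ can also be obtained from Dwork's congruences; see \cite{SB}.

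We can now prove Theorem \ref{thm:main}, together with Theorem \ref{thm:sharp}(i). Keep the notation of Theorem \ref{thm:Smith}. By \eqref{eq:split},
\begin{equation}\label{eq:Lsplit}
\Lambda(p^e)=\Z/p^e\Z\;\oplus\;L/\bigl(L\cap I(p^e)\bigr),
\end{equation}
so the second summand needs exactly $\rho(p^k)-1$ generators. Since $\rho(2)=\rho(3)=1$, we see that $12$ divides $\langle F,P\rangle$ whenever $F\in L$. By Lemma \ref{lem:pair} the series in $\cG$ have integer coefficients. By the same lemma, the map $F\mapsto S[F]$ identifies the second summand of \eqref{eq:Lsplit} with the reduction of $\cG$ modulo $p^k$. Hence $\mu_{p^k}(\cG)=\rho(p^k)-1$.

Both $\mu_m(\cG)$ and $\rho(m)$ are the maxima of their values at the prime powers exactly dividing $m$. This proves Theorem \ref{thm:sharp}(i). A subgroup or quotient of a finite abelian group needs no more generators than the group itself. So Theorem \ref{thm:main}(i) follows from Lemma \ref{lem:defect}.

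Let $d_1\mid\cdots\mid d_r$ be the elementary divisors of the matrix in Theorem \ref{thm:main}(ii). By part (i), its row space modulo $M_i$ can be generated by $i-1$ elements. Hence $M_i\mid d_i$ for each $i$, and part (ii) follows.

\begin{proof}[Proof of Corollary \ref{cor:two}]
The polynomial $C_{T_5}-\lambda(T_5)$ is monic of degree $1$ and lies in $L$, so it equals $x-720$. Thus $S_5(1)=N_1/12=32760$. If $p^k\mid M_2$, then $\Lambda(p^e)$ is generated by $1$ and $x$, and so the second summand of \eqref{eq:Lsplit} is generated by $x-720$. Hence $S_\ell\equiv uS_5\pmod{M_2}$ for some integer $u$. Taking $n=1$ gives $S_\ell(1)\equiv32760\,u\pmod{M_2}$. We multiply this by the integer $S_5(n)/32760$ to obtain the result.
\end{proof}

As an example, take $\ell=7$. We have
\begin{align*}
S_5(1)&=32760,& S_5(2)&=5012280,\\
S_7(1)&=151\cdot32760,& S_7(2)&=6576668280,
\end{align*}
and $6576668280-151\cdot5012280=5\cdot1163962800$.

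\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Part (i) was proved in Section \ref{sec:main}. For the other two parts we need the principal parts of the Hecke translates of $\eta^{-1}$. By \eqref{eq:Tminus} they are integral combinations of the terms $q^{-d^2/24}$ with $(d,6)=1$. If $\tau$ is the product of the $T_\ell$ over the prime factors of $d$, counted with multiplicity, then $\eta^{-1}\,\|\,\tau$ has leading term $q^{-d^2/24}$. Hence $C_\tau$ is monic of degree $(d^2-1)/24$. By induction on $d$, each $q^{-d^2/24}$ is itself the principal part of some $\eta^{-1}\,\|\,\tau$.

To prove (iii), choose $p^k\mid m$ with $\rho(p^k)=\rho(m)$, and let $e=k+v_p(12)$. The reduction of $\cD$ modulo $p^k$ is isomorphic to the subgroup of $\Lambda(p^e)$ generated by the polynomials $C_\tau-\lambda(\tau)$. The integers $d$ in (iii) give monic polynomials of this kind with distinct degrees between $1$ and $\rho(m)-1$. They are linearly independent in $\F_p[x]/(\varphi)$, because $\deg\varphi=\rho(m)$. This proves (iii).

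For (ii) we work modulo $2$. Let
\[
\theta:=\sum_{\substack{n>0\\(n,6)=1}}q^{n^2}\in\F_2[[q]],
\]
which is the reduction of both $\eta(24z)$ and $\eta(3z)^8$. Let $\mathcal W$ be the span of the powers $\theta^a$ with $a>0$ and $(a,6)=1$. For $(n,6)=1$, let $\sT_n$ be the Hecke operator of \emph{integral} weight on $\F_2[[q]]$. Thus for a prime $\ell$,
\[
\sT_\ell\sum g(n)q^n=\sum\bigl(g(\ell n)+g(n/\ell)\bigr)q^n .
\]

\begin{theorem}[Monsky \cite{Mo}]\label{thm:Monsky}
The operators $\sT_\ell$ with $\ell\ge5$ preserve $\mathcal W$ and act locally nilpotently on it. The completion of the algebra they generate, at the ideal they generate, is a power series ring over $\F_2$ in $\sT_7$ and $\sT_{13}$ with an element of square zero adjoined.
\end{theorem}

We use this to detect a form from its coefficients at the squares. A related use of modular forms modulo $2$, in level one, appears in Xue's work \cite{Xu} on central $L$-values.

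\begin{proposition}\label{prop:squares}
Let $g=\sum g(n)q^n$ be a nonzero element of $\theta\,\F_2[\theta^{24}]$. Then $g(d^2)\ne0$ for some $d$ prime to $6$.
\end{proposition}

\begin{proof}
Let $V\subset\mathcal W$ be the Hecke module generated by $g$ and the eight series $\theta^a$ with $a=1,5,7,11,13,17,19,23$. It is finite-dimensional, since each power of $\theta$ is the reduction of a cusp form on $\Gamma_0(9)$. Let $\cA$ be the $\F_2$-algebra generated by the $\sT_\ell$ on $V$. By Theorem \ref{thm:Monsky}, $\cA$ is local with residue field $\F_2$, and it is generated by three elements.

The space $V$ is graded by the class of the exponents in $(\Z/24\Z)^\times$, and $\sT_n$ multiplies this class by $n$. This gives a grading $\cA=\bigoplus_a\cA_a$ by the same group of order $8$, with $\sT_n\in\cA_n$. Each $\cA_a$ is nonzero, because the coefficient of $q$ in $\sT_a\theta^a$ is $1$.

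The squares in $\cA$ form a local subring $\cB$; let $\mathfrak n$ be its maximal ideal. Every element of $(\Z/24\Z)^\times$ has square $1$, so $\cB\subset\cA_1$. As a $\cB$-module, $\cA$ is generated by the eight squarefree monomials in its three generators. Hence
\[
\cA/\mathfrak n\cA=\bigoplus_a\cA_a/\mathfrak n\cA_a
\]
has dimension at most $8$. By Nakayama's lemma none of the eight summands is zero, so each has dimension $1$. Therefore $\cA_1$ is generated over $\cB$ by $1$; that is, $\cA_1=\cB$.

Choose $n$ with $g(n)\ne0$. Then $n\equiv1\pmod{24}$, so $\sT_n\in\cB$. The operators $\sT_u$ span $\cA$, and $\sT_u^2=\sum_{d\mid u}\sT_{d^2}$. Hence $\sT_n$ acts on $V$ as a sum of operators $\sT_{d^2}$. Applying this to $g$ and taking the coefficient of $q$, we find that $g(n)$ is a sum of coefficients $g(d^2)$.
\end{proof}

We now prove (ii). Let $m=2^k$, $r=\rho(m)$ and $\Lambda=\Lambda(2^{k+2})$. By Proposition \ref{prop:hull} and Theorem \ref{thm:Smith}, $\Lambda/2\Lambda=\F_2[x]/(x^r)$. We claim that the $C_\tau$ span this space.

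Suppose not. Then some nonzero linear form on the space vanishes at every $C_\tau$. By \eqref{eq:CT} it is given by
\[
F\longmapsto\CT\Bigl(F(j)\,\omega\sum_{i<r}c_i\,j^{-i-1}\Bigr),
\]
with $c_0,\dots,c_{r-1}\in\F_2$ not all zero. Since $\omega\equiv j\equiv\Delta^{-1}\pmod2$, this equals
\[
\CT\Bigl(\frac{F(j)}{\eta}\cdot\eta\sum_{i<r}c_i\,\Delta^i\Bigr).
\]
The second factor has only positive exponents, and it becomes $g=\sum_{i<r}c_i\theta^{24i+1}$ when $q$ is replaced by $q^{24}$. If $F(j)/\eta$ has principal part $q^{-d^2/24}$, then the constant term above is $g(d^2)$. So $g(d^2)=0$ for all $d$ prime to $6$, contrary to Proposition \ref{prop:squares}.

By Nakayama's lemma the $C_\tau$ generate $\Lambda$. Their projections $C_\tau-\lambda(\tau)$ then generate the second summand of \eqref{eq:Lsplit}. Hence $\cD$ and $\cG$ have the same reduction modulo $m$, and (ii) follows from (i) and \eqref{eq:rho}. This completes the proof of Theorem \ref{thm:sharp}.

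\section{Proof of Theorem \ref{thm:ptn}}\label{sec:ptn}

Throughout this section $t\ge5$ is prime and $\nu=\lceil t/24\rceil$. Modular functions are assumed to be holomorphic on the upper half plane. For a modular function $K$ on $\Gamma_0(t)$ we put $K^*(z)=K(-1/(tz))$. We write $U_t$ for the operator $\sum b(n)q^n\mapsto\sum b(tn)q^n$. We call a series $\sum\beta(n)q^{n-\frac1{24}}$ \emph{admissible} if $\leg{1-24n}{t}=1$ whenever $n\le0$ and $\beta(n)\ne0$. If $\tau$ does not involve $T_t$, then $\eta^{-1}\,\|\,\tau$ is admissible.

The next lemma and its proof are modelled on \cite[Lemma 3]{At}, which treats $t=5$, $7$ and $13$; compare \cite[\S3]{Ga}.

\begin{lemma}\label{lem:Atkin}
Let $K$ be a modular function on $\Gamma_0(t)$ such that $K/\eta$ is admissible and $K^*=O(q^\nu)$. Then $\Pi_t(K/\eta)=0$.
\end{lemma}

\begin{proof}
Write $K/\eta=\sum\beta(n)q^{n-\frac1{24}}$. Let $\Phi(z)=\eta(z)/\eta(t^2z)$ and $H(z)=K^*(tz)\,\Phi(z)$. Then $H$ is a modular function on $\Gamma_0(t^2)$, and $H=O(q)$ because $t\nu>s_t$. Its trace
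\[
R(z):=\sum_{a=0}^{t-1}H\Bigl(\frac{z}{1-atz}\Bigr)
\]
is a modular function on $\Gamma_0(t)$.

For $a\ne0$ choose $a'$ with $aa'\equiv1\pmod t$. The substitution $z\mapsto z/(1-atz)$ carries $K^*(tz)$ to $K(z-a'/t)$. By \cite[(25)]{At} it carries $\Phi(z)$ to
\[
\gamma_0\,e^{-\pi ia't/12}\leg{a'}{t}\frac{\eta(z)}{\eta(z-a'/t)},
\]
where $\gamma_0\ne0$ depends only on $t$. On summing over $a'$, the term $\beta(n)q^{n-\frac1{24}}$ acquires the Gauss sum $\sum_{a'}\leg{a'}{t}e^{-2\pi ia'(n+s_t)/t}$. Hence, for a constant $\gamma\ne0$,
\begin{equation}\label{eq:R}
R-\gamma K=H+\gamma\,\eta\sum_n\left(\leg{1-24n}{t}-1\right)\beta(n)\,q^{n-\frac1{24}}.
\end{equation}
By admissibility this is $O(q)$.

At the other cusp, the identity $\Phi(-1/(t^2z))=t/\Phi(z)$ gives
\[
R^*=t^2\,(K/\Phi)\mid U_t .
\]
This involves only the $\beta(n)$ with $t\mid24n-1$, and these vanish for $n\le0$. So $R^*=O(q)$. Thus $R-\gamma K$ vanishes at both cusps and is identically zero.

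Finally we divide \eqref{eq:R} by $\eta$. The series $H/\eta=K^*(tz)/\eta(t^2z)$ contains only terms with $t\mid24n-1$. Hence $\beta(n)=0$ whenever $\leg{1-24n}{t}=-1$.
\end{proof}

Let $\mathcal S_w$ be the module of cusp forms of weight $w$ on $\Gamma(1)$ with $t$-integral rational coefficients. Let
\[
G(z):=\frac{\eta(z)^{2t}}{\eta(tz)^2}\in1+q\Z[[q]],
\]
which is a modular form of weight $t-1$ on $\Gamma_0(t)$. The following lemma uses the trace argument of Serre \cite[\S3]{Se}.

\begin{lemma}\label{lem:trace}
Let $Z=O(q)$ be a modular function on $\Gamma_0(t)$ with rational coefficients. Suppose that the coefficients of $q^n$ in $Z^*$ are integers for $n\le0$. Then $Z$ has $t$-integral coefficients, and for each $c\ge1$ the series $ZG^{c-1}$ is congruent modulo $t^c$ to an element of $\mathcal S_{(c-1)(t-1)}$.
\end{lemma}

\begin{proof}
The series $Z$ and $Z^*$ have rational coefficients with bounded denominators. Let $v(Z)$ and $v(Z^*)$ be the least $t$-adic valuations of their coefficients. The traces $Z+t\,Z^*\mid U_t$ and $Z^*+t\,Z\mid U_t$ are polynomials in $j$ whose coefficients of $q^n$ are integers for $n\le0$. Hence they lie in $\Z[j]$, and
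\[
v(Z)\ge\min\bigl(0,1+v(Z^*)\bigr),\qquad v(Z^*)\ge\min\bigl(0,1+v(Z)\bigr).
\]
It follows that both valuations are nonnegative.

Let $w=(c-1)(t-1)$. In weight $t-1$ the Fricke involution carries $G$ to $\pm t^{(t+1)/2}G_1$, where $G_1=\eta(tz)^{2t}/\eta(z)^2\in\Z[[q]]$. By \cite[Lemma 7]{Se}, the trace of $ZG^{c-1}$ to $\Gamma(1)$ is
\[
ZG^{c-1}\pm t^{1-\frac w2+\frac12(c-1)(t+1)}\,(Z^*G_1^{c-1})\mid U_t .
\]
The exponent of $t$ here is $c$. So the trace is a weakly holomorphic form of weight $w$ which is congruent to $ZG^{c-1}$ modulo $t^c$. In particular its coefficients of $q^n$ for $n\le0$ are divisible by $t^c$.

For each $n\le0$ there is an integral form $\Delta^nE_4^aE_6^b=q^n+\cdots$ of weight $w$. Subtracting multiples of these forms removes the terms with $n\le0$ without changing the class modulo $t^c$.
\end{proof}

We now prove Theorem \ref{thm:ptn}. Let $X$ be the group of all $F\in\Z[x]$ for which $F(j)/\eta$ is admissible. Let $X_0$ be the subgroup of those $F$ for which there is a modular function $K$ on $\Gamma_0(t)$, with rational coefficients, such that
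\[
K-F(j)=O(q),\qquad K^*=O(q^\nu).
\]
Let $g_t\le(t+1)/12$ be the genus of $\Gamma_0(t)$. The obstruction to the existence of $K$ depends linearly on $F$. It lies in the first cohomology group of the sheaf of functions which vanish at the cusp $i\infty$, and to order $\nu$ at the cusp $0$. By the Riemann--Roch theorem this is a vector space of dimension $g_t+\nu$ over $\Q$. Thus $X/X_0$ is torsion-free of rank at most $g_t+\nu$, and so $X/(X_0+t^cX)$ can be generated by $g_t+\nu$ elements.

Suppose $F\in X_0$, and let $Z=F(j)-K$. The series $K/\eta$ and $F(j)/\eta$ have the same principal part, so Lemma \ref{lem:Atkin} gives
\[
\Pi_t\bigl(F(j)/\eta\bigr)=\Pi_t(Z/\eta).
\]
Also $Z^*=F(j(tz))-K^*$, so Lemma \ref{lem:trace} applies to $Z$. Hence $\Pi_t(F(j)/\eta)$ is congruent modulo $t^c$ to an element of
\[
\Pi_t\bigl(\eta^{-1}G^{1-c}\,\mathcal S_{(c-1)(t-1)}\bigr).
\]
The rank of $\mathcal S_w$ is at most $w/12$. Every element of $\cP_t$ is $\Pi_t(F(j)/\eta)$ for some $F\in X$, and therefore
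\[
\mu_{t^c}(\cP_t)\le\frac{t+1}{12}+\Bigl\lceil\frac t{24}\Bigr\rceil+\frac{(c-1)(t-1)}{12}\le1+\frac{(c+1)\,t}{12}.
\]
This completes the proof of Theorem \ref{thm:ptn}.

\end{document}
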